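\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal cumulant bounds of all orders]{Optimal cumulant bounds of all orders and quantitative CLT for polynomials in random matrices}
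\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial of degree $M$ in $N$-dimensional random matrices and in deterministic matrices of bounded operator norm. We bound the $r$-th cumulant of $\Tr P$ for all $r$ and $N$, and show that for even $r$ the bounds are attained up to a factor $C^r$. For GUE/GOE the bound is $C^r r!\,N^{2-r}(1+r/N)^{(M/2-1)r}$. For Wigner matrices with subexponential entries it is $C^r r!\,N^{1-r/2}(1+r/\sqrt N)^{(M-1)r}$. Thus the factors $r!^{M/2}$ and $r!^{3M}$ obtained by Bao and Munoz George can be replaced by $r!$ for $r\le N$ and $r\le \sqrt N$, respectively. The Wigner entries need not be symmetric or identically distributed, and stretched exponential tails are covered as well. For subexponential Wigner matrices we deduce the optimal Berry--Esseen rate $N^{-1/2}$, a Cram\'er type estimate on the optimal range, and an optimal concentration inequality.
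\end{abstract}

\maketitle

\section{Introduction}

The trace of a polynomial in independent Wigner matrices and deterministic matrices has asymptotically Gaussian fluctuations of order one; see \cite{MS06,CMSS} for invariant ensembles and \cite{MMPS} for Wigner matrices. Its distance from the Gaussian limit is encoded in the cumulants $K_r$ with $r\ge3$. For fixed $r$ these are of order $N^{2-r}$ for the GUE \cite{MS06}, and also for a class of complex Wigner matrices with Gaussian diagonal \cite{MM}. More recently, cumulants of fixed order have been studied for smooth functions of the classical ensembles \cite{CN} and for the resolvent of a Wigner matrix \cite{EK}.

To estimate tails one must let $r$ grow with $N$. This was done by Bao and Munoz George \cite{BM}. For a polynomial $P$ of degree $M$ and all $r\ge 3$ they proved
\begin{equation}\label{eq:BM}
|K_r(\Tr P)|\le \frac{r!^{M/2}}{(cN)^{r-2}}\quad\text{(GUE/GOE)},\qquad
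|K_r(\Tr P)|\le \frac{r!^{3M}}{(c\sqrt N)^{r-2}}\quad\text{(Wigner)}.
\end{equation}
Their Wigner matrices have identically distributed subexponential entries, whose odd cumulants vanish and whose law is invariant under conjugation. They lower the exponent $3M$ to $M$ when the deterministic matrices remain bounded after taking absolute values entrywise. Nonzero odd cumulants and heavier tails are left open in \cite[Section 1.1]{BM}.

The present paper improves on this in three respects. First, we find the optimal joint dependence on $r$ and $N$. The growth in $r$ is $r!$, whatever the degree, until $r$ reaches $N$ in the Gaussian case or $\sqrt N$ in the Wigner case. Second, in the Wigner case we assume only independence, centering and a tail bound, and the deterministic matrices enter only through their operator norms. Third, we obtain sharp quantitative laws. For example, the Berry--Esseen rates in \cite{BM} are $N^{-1/(M-1)}$ for GUE/GOE and $N^{-1/(12M-2)}$ for Wigner matrices, while ours are $N^{-1}$ and $N^{-1/2}$. For a single Wigner matrix without deterministic matrices, Bao and He \cite{BH} proved the rate $N^{-1/2+\varepsilon}$ for all $C^5$ test functions, and $N^{-1+\varepsilon}$ under an additional condition.

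\subsection{Preliminaries}

Write $[m]=\{1,\dots,m\}$. Let $\cP(m)$ be the lattice of partitions of $[m]$, with join $\vee$ and largest element $1_m$. Joint cumulants are defined by
\begin{equation}\label{eq:mobius}
K_k(z_1,\dots,z_k)=\sum_{\tau\in\cP(k)}(-1)^{\#\tau-1}(\#\tau-1)!\prod_{B\in\tau}\E\prod_{l\in B}z_l ,
\end{equation}
and $K_k(z)=K_k(z,\dots,z)$. Let $\cX=(X_q)_{q\in I}$ be a finite collection of complex random matrices $X_q=N^{-1/2}(x^{(q)}_{ij})_{i,j=1}^N$ with centered entries.

\begin{definition}\label{def:family}
We call $\cX$ a \emph{Wigner family} with parameters $\beta\ge1$ and $\mathsf C>0$ if
\begin{itemize}
\item the vectors $\xi_{ij}=(x^{(q)}_{ij},x^{(q)}_{ji})_{q\in I}$, $i\le j$, are independent;
\item $\E|x^{(q)}_{ij}|^k\le(\mathsf Ck^\beta)^k$ for all $q,i,j$ and all integers $k\ge1$.
\end{itemize}
We call $\cX$ a \emph{Gaussian family} if its entries are jointly Gaussian and
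\[
\E\, x^{(q)}_{ij}x^{(q')}_{kl}=\mathsf a_{qq'}\delta_{il}\delta_{jk}+\mathsf b_{qq'}\delta_{ik}\delta_{jl},\qquad |\mathsf a_{qq'}|,|\mathsf b_{qq'}|\le1 .
\]
\end{definition}

The case $\beta=1$ is that of subexponential entries, and it contains the Wigner matrices of \cite{BM}. In general the condition allows tails $\exp(-x^{1/\beta})$. The law of $\xi_{ij}$ may depend arbitrarily on $i$, $j$ and $N$, so variance profiles, non-Hermitian matrices and transposes are included. Independent GUE or GOE matrices form a Gaussian family.

A \emph{monomial of degree} $n\ge1$ is a product $X_{q_1}D_1\cdots X_{q_n}D_n$ with deterministic $N\times N$ matrices $D_l$. Let $P$ be a sum of $t$ monomials of degree at most $M$. By cyclicity of the trace, this covers every polynomial up to an additive constant in $\Tr P$. Put
\[
\bX=\Tr P-\E\Tr P,\qquad \fX=\bX/\sqrt{\Var\bX}.
\]

\subsection{Main results}

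We use the following conditions.
\begin{itemize}
\item[$(\mathbf C_1)$] Every deterministic matrix in $P$ has operator norm at most $K$.
\item[$(\mathbf C_2)$] $\Var\bX\ge\mathfrak c$ for a constant $\mathfrak c>0$.
\item[$(\mathbf C_3)$] $\Tr P$ is real, as it is for self-adjoint $P$.
\end{itemize}
The letters $C,c$ denote positive constants which may change from line to line. They depend only on $M,t,K,\beta,\mathsf C$, and on $\mathfrak c$ when $\mathbf C_2$ is assumed.

\begin{theorem}\label{thm:G}
Let $\cX$ be a Gaussian family, let $M\ge2$, and assume $\mathbf C_1$. For all $N\ge1$ and $r\ge2$,
\begin{equation}\label{eq:G}
|K_r(\bX)|\le C^r\,\frac{r!}{N^{r-2}}\Big(1+\frac rN\Big)^{(M/2-1)r}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:W}
Let $\cX$ be a Wigner family and assume $\mathbf C_1$. For all $N\ge1$ and $r\ge2$,
\begin{equation}\label{eq:W}
|K_r(\bX)|\le C^r\,\frac{r!^{\beta}}{(\sqrt N)^{r-2}}\Big(1+\frac{r^\beta}{\sqrt N}\Big)^{(M-1)r}.
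\end{equation}
\end{theorem}

For $\beta=1$, bounding the brackets by $2r$ recovers all the estimates of \cite{BM} quoted above, including the one with $r!^M$. Both theorems are sharp in the whole range.

\begin{proposition}\label{prop:sharp}
Let $X$ be a GUE matrix, $M\ge2$ and $P=X^2+X^M$. Then \eqref{eq:G} holds in the reverse direction, with $c^r$ in place of $C^r$, for all $N$ and all even $r$. For every $\beta\ge1$ and $M\ge1$ the same is true of \eqref{eq:W}, for $P=X+X^M$ and a real symmetric Wigner matrix $X$ with a suitable fixed symmetric entry law.
\end{proposition}

Next come the quantitative laws. Let $Z$ be a standard normal variable, and let $d_K$ be the Kolmogorov distance.

\begin{theorem}\label{thm:CLTG}
Let $\cX$ be a Gaussian family, let $M\ge2$, and assume $\mathbf C_1$--$\mathbf C_3$.

(i) (CLT with Cram\'er correction) For $N\ge C$ and $0\le x\le cN^{M/(2M-2)}$,
\[
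\Big|\log\frac{\Pp(\fX\ge x)}{\Pp(Z\ge x)}\Big|\le C\,\frac{1+x^3}{N}.
\]

(ii) (Berry--Esseen bound) $d_K(\fX,Z)\le C/N$.

(iii) (Concentration) $\Pp(|\fX|\ge x)\le C\exp(-c\min\{x^2,Nx^{2/M}\})$ for all $x\ge0$.
\end{theorem}

\begin{theorem}\label{thm:CLTW}
Let $\cX$ be a Wigner family and assume $\mathbf C_1$--$\mathbf C_3$.

(i) (CLT with Cram\'er correction) If $\beta=1$, then for $N\ge C$ and $0\le x\le cN^{M/(4M-2)}$,
\[
\Big|\log\frac{\Pp(\fX\ge x)}{\Pp(Z\ge x)}\Big|\le C\,\frac{1+x^3}{\sqrt N}.
\]

(ii) (Berry--Esseen bound) If $\beta=1$, then $d_K(\fX,Z)\le C/\sqrt N$.

(iii) (Concentration) For every $\beta\ge1$ and all $x\ge0$,
\[
\Pp(|\fX|\ge x)\le C\exp\big(-c\min\{x^2,(\sqrt N x^{1/M})^{1/\beta}\}\big).
\]
\end{theorem}

\begin{remark}
For GUE/GOE, Theorem \ref{thm:CLTG}(iii) follows from the inequality of Meckes and Szarek \cite{MSz} for matrices with the convex concentration property. Theorem \ref{thm:CLTG}(ii) is also within reach of Chatterjee's second order Poincar\'e inequality \cite{Ch}. We include these two statements because the same proof gives them. Neither tool applies to a general Wigner family.
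\end{remark}

\begin{remark}\label{rem:opt}
The rates in (ii) are attained by $\Tr X^2$ for the GUE, since $N\Tr X^2\sim\chi^2_{N^2}$, and by $\Tr X$ for Rademacher entries. For (i) and (iii), let $E$ be the projection onto the first coordinate and let $P=(XE)^M+X(I-E)$, so that $\Tr P=X_{11}^M+\sum_{i\ge2}X_{ii}$. For symmetric entry laws,
\[
\Pp(\bX\ge x)\ge\tfrac12\,\Pp(X_{11}^M\ge x+C).
\]
Take Gaussian entries, or entries with $\Pp(|x_{ij}|>y)=\exp(-y^{1/\beta})$. One sees that the second term of the minimum in (iii) cannot be improved. One also sees that (i) fails at a large constant multiple of the stated endpoint, if $M\ge3$ in the Gaussian case and $M\ge2$ in the Wigner case.

Optimality always refers to the classes in Definition \ref{def:family}. We do not determine the best bound for $r\gg\sqrt N$ within smaller classes, such as bounded entries. Parts (i) and (ii) of Theorem \ref{thm:CLTW} are proved only for $\beta=1$.
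\end{remark}

\subsection{Proof strategy}

As in \cite{MMPS,BM}, we expand a cumulant into graph sums of deterministic matrices. In \cite{BM} every term is estimated by the largest possible power of $N$. We instead assign to each term an integer $s\ge r-1$, its \emph{defect}. For monomials of total degree $m$ we show that a term of defect $s$ is of size about $N^{(1-s)/2}$ at most, and that the weighted number of such terms is at most $C^mm^{\beta s}$. Both facts come from one family of disjoint cycles in the graph. Each cycle may increase the graph sum by a factor $\sqrt N$, but it saves a factor $m$ in the count, because its last step is forced. This is a balance of the kind used by F\"uredi and Koml\'os \cite{FK}.

Two difficulties arise for general entries. The cumulants of $x_{ij}$ depend on $(i,j)$, so the graph carries additional matrices of which only the entries are bounded. Moreover, odd cumulants create cutting edges. We handle both by an extension of the bound of Mingo and Speicher \cite{MS12}, together with a parity argument on an auxiliary graph. The latter is related to the graph of deterministic components in \cite{MMPS}. For Gaussian quartic matrix models, tree expansions provide a different route to estimates that are uniform in the order and in $N$; see \cite{Ri,GK}.

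The usual method of cumulants \cite{SS,DJS} does not give the optimal Berry--Esseen rate from these bounds, because it controls the characteristic function on too short an interval. We enlarge the interval by applying our bounds to the difference between $\fX$ and a copy of it in which each entry is resampled with probability $p$. The cumulants of this difference are polynomials in $p$ that vanish at $0$, so Markov's inequality for polynomials gains a factor $p$. Symmetrization of characteristic functions goes back at least to G\"otze \cite{Go}, and Markov's inequality is used in random matrix theory, in the variable $1/N$, in \cite{CGTV}.

\subsection{Organization}

Section \ref{s:graphs} contains the estimates on graph sums. Section \ref{s:exp} expands the cumulants into diagrams, and Section \ref{s:diag} counts and bounds the diagrams. Theorems \ref{thm:G} and \ref{thm:W} and Proposition \ref{prop:sharp} are proved in Section \ref{s:cum}, and Theorems \ref{thm:CLTG} and \ref{thm:CLTW} in Section \ref{s:laws}.

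\section{Sums associated with graphs}\label{s:graphs}

Graphs are finite and may have loops and multiple edges. A loop and a pair of parallel edges both count as cycles. An edge is a \emph{cutting edge} if it lies on no cycle. The \emph{two edge connected components} are the connected components that remain after all cutting edges are deleted. Such a component is an \emph{isolated leaf} if no cutting edge meets it, and a \emph{pendant leaf} if exactly one does. A \emph{leaf} is a component of either kind.

Suppose that each edge $e$ of $G=(V,E)$ has ordered ends $(u_e,v_e)$ and carries an $N\times N$ matrix $A_e$. The \emph{graph sum} is
\[
S(G)=\sum_{\psi:V\to[N]}\ \prod_{e\in E}A_e(\psi(u_e),\psi(v_e)).
\]

\begin{lemma}[{\cite[Theorem 6]{MS12}}]\label{lem:MS}
We have $|S(G)|\le N^{\mathfrak t(G)}\prod_e\|A_e\|$, where $\mathfrak t(G)$ is the number of isolated leaves plus half the number of pendant leaves.
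\end{lemma}

In the rest of this section all edges satisfy $\|A_e\|\le1$. Some edges are \emph{marked}, and these satisfy the stronger Hilbert--Schmidt bound $\|A_e\|_{\mathrm{HS}}\le1$. A \emph{vertex weight} is a factor $f(\psi(v))$ with $|f|\le1$. It amounts to a loop carrying a diagonal contraction, so it does not affect the leaves. For $u\in V$, let $y_u(i)$ be the part of the graph sum in which $\psi(u)=i$.

\begin{lemma}\label{lem:root}
Let $G$ be connected and without cutting edges, and let $u\in V$. Then $\|y_u\|_\infty\le1$. If $G$ has a marked edge, then $\|y_u\|_2\le1$.
\end{lemma}

\begin{proof}
For $u,v\in V$, let $T_{uv}(i,j)$ be the part of the graph sum with $\psi(u)=i$ and $\psi(v)=j$. Then $\Tr(T_{uv}T_{uv}^*)^p$ is the graph sum of $2p$ copies of $G$, alternately conjugated and glued in a ring at $u$ and $v$. This graph is connected and has no cutting edge, so the trace is at most $N$ by Lemma \ref{lem:MS}. Letting $p\to\infty$ gives $\|T_{uv}\|\le1$. The first claim is the case $v=u$.

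Let $e$ be marked, and let $\Phi:\mathbb C^{N\times N}\to\mathbb C^N$ be the linear map $A_e\mapsto y_u$. Glue $G-e$ to a conjugate copy of itself at $u_e$ and at $v_e$, and let $u'$ be the copy of $u$. Then $\Phi\Phi^*$ is the matrix $T_{uu'}$ of the glued graph. This graph is connected. It has no cutting edge, since in a cycle of $G$ through $e$ we may replace $e$ by a path in the other copy of $G-e$. Hence $\|\Phi\|\le1$, and $\|y_u\|_2\le\|A_e\|_{\mathrm{HS}}\le1$.
\end{proof}

We now add \emph{links} to $G$. A link joins two distinct vertices $u,v$ and contributes a factor $w(\psi(u),\psi(v))$, of which we know only that $|w(i,j)|\le1$. Links are not counted as edges of $G$ when we speak of components, cutting edges or leaves.

\begin{proposition}\label{prop:links}
Suppose that $G$ together with $h$ links is connected, and let $W$ be the graph sum including the links.

(a) If $\ell_0$ is the number of leaves of $G$ that contain no marked edge, then
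\[
|W|\le3^{h/2}N^{(h+\ell_0+1)/2}.
\]

(b) If $G$ has no cutting edge and has $\kappa\le h$ connected components, then
\[
|W|\le3^{h/2}N^{(h+\kappa)/2}.
\]
\end{proposition}

\begin{proof}
We use a classical inequality of Littlewood. For any array $(z_{ij})$ and independent random signs $\epsilon_j$, the Cauchy--Schwarz and Khintchine inequalities give
\[
\sum_{i,j}|z_{ij}|\le\sqrt{3N}\;\E\sum_i\Big|\sum_jz_{ij}\epsilon_j\Big|\le\sqrt{3N}\max_{|f|,|g|\le1}\Big|\sum_{i,j}z_{ij}f(i)g(j)\Big|.
\]
Since $W$ is linear in each $w$, any link can be replaced by two vertex weights at the cost of a factor $\sqrt{3N}$.

Let $\kappa$ be the number of connected components of $G$. Choose $\kappa-1$ links which join these components into a tree, and replace the other $h-\kappa+1$ links by vertex weights. For a component $H$, let $\sigma(H)$ be the supremum of $|S(H)|$ over all vertex weights. Suppose that $H$ is an end of the tree, attached by a link from $u\in H$ to $v$. Summing over $H$ leaves the function $j\mapsto\sum_iy_u(i)w(i,j)$ at $v$. It is bounded by $\|y_u\|_1$, which is at most $\sigma(H)$ because phases can be absorbed into a vertex weight at $u$. Removing the components one at a time, we get
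\begin{equation}\label{eq:tree}
|W|\le(3N)^{(h-\kappa+1)/2}\prod_H\sigma(H).
\end{equation}

Part (a) follows once we show $\sigma(H)\le N^{(\ell_0(H)+1)/2}$, where $\ell_0(H)$ counts the leaves of $H$ without marked edges. If $H$ has no cutting edge, Lemma \ref{lem:root} gives $\|y_u\|_1\le N$, and $\|y_u\|_1\le\sqrt N$ if $H$ has a marked edge. This is the claim.

Otherwise all leaves of $H$ are pendant. Take a leaf that contains a marked edge. Let $u$ be the vertex where it meets its cutting edge, and let $A$ be the matrix on that edge, transposed if necessary so that its row index is at $u$. With $y_u$ computed in the leaf,
\[
\sum_iy_u(i)A(i,j)=\sum_i\widetilde A(i,j),\qquad \widetilde A=N^{-1}\mathbf 1\,y_u^{\top}A,\qquad\|\widetilde A\|\le N^{-1/2}\|A\|,
\]
where $\mathbf 1$ is the all-ones vector. So we may replace the leaf by a single vertex and $A$ by $\widetilde A$, which does not change $\mathfrak t(H)$. After doing this for every such leaf, Lemma \ref{lem:MS} gives $\sigma(H)\le N^{\ell_0(H)/2}$.

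For (b), keep one link $\{u,v\}$ outside the tree and replace only the other $h-\kappa$. Fix $\psi(u)=i$, so that the link we kept becomes a vertex weight at $v$. Remove the components as before, leaving that of $u$ to the end. Each removed component contributes at most $N$, and the last one contributes at most $1$ by Lemma \ref{lem:root}. Summing over $i$ gives $|W|\le(3N)^{(h-\kappa)/2}N^{\kappa}$.
\end{proof}

\section{Expansion of the cumulants}\label{s:exp}

Fix $r\ge2$ and monomials $Y_1,\dots,Y_r$ of degrees $m_1,\dots,m_r$, and let $m=\sum_km_k$. Number their factors consecutively as $X_{q_l}D_l$, $l\in[m]$. Let
\[
\gamma=(1,\dots,m_1)(m_1+1,\dots,m_1+m_2)\cdots(m-m_r+1,\dots,m),
\]
viewed also as a partition of $[m]$. We call the elements of $\pm[m]=\{\pm1,\dots,\pm m\}$ \emph{flags}. Multilinearity and the Leonov--Shiryaev formula for cumulants of products \cite{LS} give
\begin{multline}\label{eq:LS}
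K_r(\Tr Y_1,\dots,\Tr Y_r)=N^{-m/2}\sum_{\substack{\tau\in\cP(m)\\ \tau\vee\gamma=1_m}}\ \sum_{\psi:\pm[m]\to[N]}\ \prod_{l=1}^mD_l\big(\psi(-l),\psi(\gamma(l))\big)\\
\times\prod_{B\in\tau}K_{|B|}\big(x^{(q_l)}_{\psi(l)\psi(-l)}:l\in B\big).
\end{multline}
Let $D$ be the graph on $\pm[m]$ whose edges $(-l,\gamma(l))$ carry the matrices $D_l$. Each flag lies on exactly one edge. For a partition $\pi$ of $\pm[m]$, the quotient graph $D^\pi$ is obtained by identifying the flags in each block. A block $v$ is then a vertex of degree $|v|$.

\begin{definition}
A \emph{signed partition} is a partition $\pi$ of $\pm[m]$ such that $-v\in\pi$ and $-v\ne v$ for every $v\in\pi$. Its \emph{links} are the pairs $\{v,-v\}$, and the \emph{size} of such a link is $|v|$. The sets $B_v=\{|a|:a\in v\}$ form a partition $\tau_\pi$ of $[m]$. We call $\pi$ \emph{connected} if $\tau_\pi\vee\gamma=1_m$, or equivalently if $D^\pi$ together with the links is connected. A \emph{diagram} is a connected signed partition whose links all have size at least $2$.
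\end{definition}

A link of size $k$ joins at most $k$ cycles of $\gamma$. Hence a connected signed partition with $n$ links satisfies
\begin{equation}\label{eq:conn}
m-n=\sum_{\text{links}}(|v|-1)\ge r-1 .
\end{equation}

\begin{lemma}\label{lem:exp}
For a Wigner family or a Gaussian family,
\begin{equation}\label{eq:exp}
K_r(\Tr Y_1,\dots,\Tr Y_r)=N^{-m/2}\sum_{\pi\ \mathrm{diagram}}W(\pi),
\end{equation}
where $W(\pi)$ is the graph sum of $D^\pi$ with a factor $w_v(\psi(v),\psi(-v))$ for each link. In the Wigner case, $|w_v(i,j)|\le C^{|v|}|v|!^\beta$. In the Gaussian case only links of size $2$ occur, and each $w_v$ is a constant of modulus at most $1$.
\end{lemma}

\begin{proof}
Consider a Wigner family. The factor of a block $B$ in \eqref{eq:LS} vanishes unless $|B|\ge2$ and the sets $\{\psi(l),\psi(-l)\}$, $l\in B$, all coincide. There are $2^{|B|-1}$ links $\{v,-v\}$ with $B_v=B$. For each of them put
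\[
w_v(i,j)=2^{-(|B|-1)\delta_{ij}}K_{|B|}(z_l:l\in B),\qquad z_l=\begin{cases}x^{(q_l)}_{ij},&l\in v,\\ x^{(q_l)}_{ji},&-l\in v.\end{cases}
\]
The factor of $B$ is the sum of $w_v(i,j)$ over those links for which $\psi$ takes a constant value $i$ on $v$ and a constant value $j$ on $-v$. Indeed, exactly one link contributes when the common set has two elements, and all of them contribute when it has one. This proves \eqref{eq:exp}. By \eqref{eq:mobius} and H\"older's inequality, a joint cumulant of $k$ entries is at most
\[
C^k\sum_{\tau\in\cP(k)}(\#\tau)!\prod_{B\in\tau}|B|!^\beta\le C^kk!^{\beta-1}\sum_{\tau\in\cP(k)}(\#\tau)!\prod_{B\in\tau}|B|!=C^k2^{k-1}k!^{\beta}.
\]
For a Gaussian family only blocks $B$ of size $2$ contribute. The two terms of the covariance correspond to the two links with $B_v=B$.
\end{proof}

\section{Upper bounds for the diagrams}\label{s:diag}

\begin{definition}\label{def:rank}
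Let $\pi$ be a diagram with $h$ links. Its \emph{rank} $\rho(\pi)$ is the largest $\rho\ge0$ for which $D^\pi$ contains vertex-disjoint cycles $\cC_1,\dots,\cC_\rho$, with vertices $v_j\in\cC_j$, such that
\begin{equation}\label{eq:tri}
-v_j\notin\cC_1\cup\dots\cup\cC_j\qquad(1\le j\le\rho).
\end{equation}
Its \emph{defect} is $s(\pi)=m-h-\rho(\pi)$.
\end{definition}

\subsection{The number of diagrams with a given defect}

\begin{proposition}\label{prop:count}
Every diagram satisfies $s(\pi)\ge r-1$. For every $s$ and every $\beta\ge1$,
\[
\sum_{\pi:\ s(\pi)=s}\ \prod_{\text{links of }\pi}|v|!^\beta\le(64\cdot3^\beta)^m\,m^{\beta s}.
\]
\end{proposition}

\begin{proof}
For each $\pi$ fix cycles and vertices as in Definition \ref{def:rank}, with $\rho=\rho(\pi)$. A cycle uses exactly two flags at each of its vertices. Let $a_j,b_j$ be the flags used by $\cC_j$ at $v_j$. By \eqref{eq:tri} and disjointness, the links $\{v_j,-v_j\}$ are distinct. The \emph{$j$-th splitting} separates $\{b_j\}$ from $v_j$ and $\{-b_j\}$ from $-v_j$. Performing all the splittings gives a signed partition $\pi^\circ$ with $h+\rho=m-s(\pi)$ links.

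The vertices of $\cC_j$ other than $v_j$ are not among the $\pm v_k$ with $k\ge j$. Therefore:
\begin{quote}
$(*)$ If only splittings with index at least $j$ are performed, and the $j$-th is among them, then $\cC_j$ becomes a path from $\{b_j\}$ to $v_j\setminus\{b_j\}$.
\end{quote}
Perform the splittings in the order $\rho,\rho-1,\dots,1$. By $(*)$, the two new links remain connected to each other at every step. Hence $\pi^\circ$ is connected, and \eqref{eq:conn} gives $s(\pi)\ge r-1$.

Let $\mathsf F$ be the set of flags used by the cycles, and let $\mathsf A=\{a_1,\dots,a_\rho\}$ and $\mathsf B=\{b_1,\dots,b_\rho\}$, taken as unordered sets. We claim that $(\pi^\circ,\mathsf F,\mathsf A,\mathsf B)$ determines $\pi$. Suppose that some of the splittings have been undone, giving a partition $\pi'$. Start at a flag of $\mathsf B$ whose splitting has not been undone, and repeat the following step. Cross the edge of $D$ at the current flag. If the flag reached lies in $\mathsf A$, stop. Otherwise move to the other flag of $\mathsf F$ in the same block of $\pi'$, and abandon the attempt if there is none.

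The partition $\pi'$ refines $\pi$, and every block of $\pi$ contains either two flags of $\mathsf F$ or none. So the walk from $b_j$ follows $\cC_j$, and unless it is abandoned it stops at $a_j$. In that case we undo the $j$-th splitting by merging the blocks of $a_j$ and $b_j$, and those of $-a_j$ and $-b_j$. By $(*)$, the attempt succeeds for the smallest $j$ not yet undone. Trying all flags of $\mathsf B$ repeatedly therefore recovers $\pi$. This proves the claim. There are at most $4^{2m}$ triples $(\mathsf F,\mathsf A,\mathsf B)$.

For a signed partition $\pi^\circ$ with $m-s$ links, put $\omega(\pi^\circ)=\prod_{\text{links}}(|v|-1)!$. Then $\omega(\pi^\circ)\le m^s$. The sum of $\omega$ over all such signed partitions equals $2^s$ times the number of permutations of $[m]$ with $m-s$ cycles. That number is the $s$-th elementary symmetric function of $1,\dots,m-1$, so it is at most $2^mm^s$. Hence
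\[
\sum_{\pi^\circ}\omega(\pi^\circ)^\beta\le4^mm^{\beta s}.
\]
Finally, each link of $\pi$ is split at most once, and $k!\le3^k(k-2)!$ for $k\ge2$. Thus $\prod_{\text{links of }\pi}|v|!\le3^m\omega(\pi^\circ)$, and the estimate follows.
\end{proof}

\subsection{The size of a diagram}

Let $\pi$ be a diagram, and let $\ell$ be the number of leaves of $D^\pi$. We form an auxiliary graph $\cG$. Its nodes are the leaves and one more node $*$, which stands for all remaining vertices of $D^\pi$, if there are any. Its edges are the links. A connected component of $\cG$ that does not contain $*$ is called a \emph{cluster}. Let $\nu$ be the number of clusters.

\begin{lemma}\label{lem:cluster}
We have $\rho(\pi)\ge\ell-\nu$. If $D^\pi$ has a cutting edge, then every cluster contains at least two pendant leaves. If $D^\pi$ has no cutting edge, then $\nu=1$.
\end{lemma}

\begin{proof}
A vertex of a leaf has degree at least $2$ and meets at most one cutting edge. It therefore lies on a cycle inside that leaf. Take a spanning forest of $\cG$ and root each tree, choosing $*$ as the root of its own tree. The other $\ell-\nu$ nodes are leaves of $D^\pi$. List them so that no node comes after its parent. In the $j$-th of them, let $v_j$ be the end of the link to the parent, and let $\cC_j$ be a cycle through $v_j$. Since $-v_j$ lies in the parent, \eqref{eq:tri} holds. Hence $\rho(\pi)\ge\ell-\nu$.

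The set of vertices in a cluster is invariant under $v\mapsto-v$, and $v$ and $-v$ have the same degree. So the total degree of a cluster is even. The total degree of a leaf is odd exactly when the leaf is pendant. A cluster therefore has an even number of pendant leaves. If it has none, then no edge and no link leaves it. As $\pi$ is connected, the cluster is then the whole graph, and $D^\pi$ has no cutting edge. Conversely, if there is no cutting edge, then every vertex lies in a leaf, and connectedness gives $\nu=1$.
\end{proof}

\begin{proposition}\label{prop:size}
Let $\pi$ be a diagram with defect $s$. Suppose that $\|D_l\|\le1$ and $|w_v|\le1$ for all $l$ and $v$. Then
\begin{equation}\label{eq:sizeW}
N^{-m/2}|W(\pi)|\le3^{m}N^{1-\max\{s,r\}/2}.
\end{equation}
If all links have size $2$ and all $w_v$ are constant, then $s\le m/2$ and
\begin{equation}\label{eq:sizeG}
N^{-m/2}|W(\pi)|\le N^{1-s}.
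\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be the number of links, $\rho$ the rank, and $\kappa$ the number of connected components of $D^\pi$. Since $s\ge r-1$, we have $(1-s)/2\le1-\max\{s,r\}/2$. So \eqref{eq:sizeW} follows whenever
\begin{equation}\label{eq:goal}
|W(\pi)|\le3^{h/2}N^{(h+\rho+1)/2}.
\end{equation}

\emph{Case 1: $D^\pi$ has a cutting edge.} In each cluster choose a simple path of $\cG$ between two distinct pendant leaves. If these $\nu$ paths use $g$ links in total, they contain $g+\nu$ leaves. Turn each of the $g$ links into a marked edge carrying the matrix $w_v/N$, whose Hilbert--Schmidt norm is at most $1$. We obtain a graph $G$ with $h-g$ links, whose graph sum including the links is $N^{-g}W(\pi)$.

A leaf of $G$ that contains no marked edge is a leaf of $D^\pi$ which is joined to the rest of $G$ by at most one edge. Each leaf on the chosen paths is joined to the rest of $G$ by at least two edges: two marked edges if it is interior, and a marked edge and its old cutting edge if it is an end. Hence $\ell_0\le\ell-g-\nu$. Proposition \ref{prop:links}(a) gives
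\[
|W(\pi)|\le3^{h/2}N^{g}\,N^{((h-g)+(\ell-g-\nu)+1)/2}=3^{h/2}N^{(h+\ell-\nu+1)/2}.
\]
By Lemma \ref{lem:cluster} this implies \eqref{eq:goal}.

\emph{Case 2: there is no cutting edge, and $h\ge\kappa$.} Here $\ell=\kappa$ and $\rho\ge\kappa-1$. So \eqref{eq:goal} follows from Proposition \ref{prop:links}(b).

\emph{Case 3: there is no cutting edge, and $h=\kappa-1$.} The links join the components into a tree. Proposition \ref{prop:links}(a) gives
\[
N^{-m/2}|W(\pi)|\le3^{h/2}N^{1-(m-2h)/2}.
\]
Since $\rho\ge\kappa-1=h$, we have $m-2h\ge s$. Each cycle of $\gamma$ traces a closed walk that alternates between links and edges of $D^\pi$. Such a walk crosses every link of the tree an even number of times. A link of size $k$ therefore joins at most $k/2$ cycles of $\gamma$, and connectedness gives
\[
r-1\le\sum_{\text{links}}(|v|/2-1)=m/2-h.
\]
Thus $m-2h\ge2(r-1)\ge r$, and \eqref{eq:sizeW} holds in this case too.

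Finally, suppose that all links have size $2$. Then $h=m/2$ and $s=m/2-\rho$. The graph $D^\pi$ is a disjoint union of $\kappa\le\rho+1$ cycles. For constant weights, $|W(\pi)|$ is at most the modulus of a product of $\kappa$ traces of contractions. This gives \eqref{eq:sizeG}.
\end{proof}

\section{Upper bounds for the cumulants}\label{s:cum}

We first bound the mixed cumulants of monomials. Here the degrees are arbitrary.

\begin{theorem}\label{thm:mixed}
Let $r\ge2$, and let $Y_1,\dots,Y_r$ be monomials of total degree $m$. For a Wigner family,
\[
|K_r(\Tr Y_1,\dots,\Tr Y_r)|\le C^mN\max_{r\le s\le m}\Big(\frac{m^\beta}{\sqrt N}\Big)^s\prod_{l=1}^m\|D_l\|,
\]
where $C$ depends only on $\beta$ and $\mathsf C$. For a Gaussian family,
\[
|K_r(\Tr Y_1,\dots,\Tr Y_r)|\le C^mN\max_{r-1\le s\le m/2}\Big(\frac mN\Big)^s\prod_{l=1}^m\|D_l\|,
\]
where $C$ is absolute and an empty maximum is $0$.
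\end{theorem}

\begin{proof}
By homogeneity we may assume $\|D_l\|\le1$. In the Wigner case, divide each $w_v$ by its bound in Lemma \ref{lem:exp}, and group the diagrams by their defect. Propositions \ref{prop:count} and \ref{prop:size} bound the cumulant by
\[
C^m\sum_{s=r-1}^{m}m^{\beta s}N^{1-\max\{s,r\}/2}.
\]
In the Gaussian case they bound it by $C^m\sum_{r-1\le s\le m/2}m^sN^{1-s}$. Each sum has at most $m$ terms, and the claims follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:G} and \ref{thm:W}]
The cumulant $K_r(\bX)$ is a sum of $t^r$ mixed cumulants of monomials, each with $r\le m\le Mr$. For $r\le s\le Mr$,
\[
N\Big(\frac{m^\beta}{\sqrt N}\Big)^s\le C^rN\Big(\frac{r^\beta}{\sqrt N}\Big)^r\Big(1+\frac{r^\beta}{\sqrt N}\Big)^{(M-1)r}.
\]
For $r-1\le s\le Mr/2$,
\[
N\Big(\frac mN\Big)^s\le C^rN\Big(\frac rN\Big)^{r-1}\Big(1+\frac rN\Big)^{(M/2-1)r+1}.
\]
It remains to use $r^r\le e^rr!$ and $1+r/N\le2^r$.
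\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
In both examples all terms of \eqref{eq:LS} are nonnegative, so we may discard any of them. Let $r$ be even.

For the GUE, $K_r(\Tr X^2)=2^{r-1}(r-1)!\,N^{2-r}$. This proves the claim for $r\le N$. For $\Tr X^M$ keep only $\psi\equiv1$. There are at least $(r-1)!\,((M-2)r-1)!!$ pairings $\tau$ with $\tau\vee\gamma=1_m$: join the $r$ monomials in a cycle through their first two factors, and pair the other factors arbitrarily. Hence $K_r(\Tr X^M)\ge c^r(r/N)^{Mr/2}$. This proves the claim for $r\ge N$, because then $N^2\le C^r$.

For the Wigner case, let the entries on and above the diagonal be independent copies of a compound Poisson variable $x$. Take the intensity to be $1/\Gamma(2\beta+1)$ and the jumps to be $\pm\mathsf e^\beta$, with a uniform sign and a standard exponential variable $\mathsf e$. The odd cumulants of $x$ vanish, and $K_k(x)=\Gamma(\beta k+1)/\Gamma(2\beta+1)$ for even $k$. Thus $x$ has variance $1$. It satisfies Definition \ref{def:family}, since for even $k$
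\[
\E x^k\le C^k\sum_{\tau\in\cP(k)}\prod_{B\in\tau}|B|!^\beta\le C^kk!^\beta .
\]
Keeping only $\tau=1_m$ and constant $\psi$, we get
\[
K_r(\bX)\ge N^{1-r/2}K_r(x)+N^{1-Mr/2}K_{Mr}(x)\ge c^rN\Big[\Big(\frac{r^\beta}{\sqrt N}\Big)^r+\Big(\frac{r^\beta}{\sqrt N}\Big)^{Mr}\Big].
\]
Up to a factor $c^r$, this is the right side of \eqref{eq:W}.
\end{proof}

\section{Characteristic functions and quantitative laws}\label{s:laws}

Assume $\mathbf C_1$--$\mathbf C_3$. To treat both cases together, put
\[
(\Delta,\alpha,\beta)=(N,M/2,1)\ \ \text{(Gaussian)},\qquad(\Delta,\alpha)=(\sqrt N,M)\ \ \text{(Wigner)}.
\]
For $n\ge1$ let
\[
R_n=n^{1-\beta}\Delta\,(1+n^\beta/\Delta)^{1-\alpha}.
\]
This is nonincreasing in $n$, and $1\le\Delta/R_r\le C^r$. Theorems \ref{thm:G} and \ref{thm:W} give $|K_r(\fX)|\le C^rr!\,\Delta^2R_r^{-r}$. Hence
\begin{equation}\label{eq:common}
|K_r(\fX)|\le C^rr!\,\Delta^{-1}R_n^{3-r}\qquad(3\le r\le n).
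\end{equation}

\subsection{Truncated cumulant series}

The following lemma is a form of a standard step in the method of cumulants \cite{SS,DJS}.

\begin{lemma}\label{lem:trunc}
Let $V$ be a centered real variable with variance $v$ and all moments finite. Let $n\ge2$ be even, and put $\Lambda(z)=\sum_{r=2}^nK_r(V)z^r/r!$. Suppose that $R>0$ satisfies
\[
vR^2\le n,\qquad\sum_{r=3}^n\frac{|K_r(V)|}{r!}R^r\le\frac{vR^2}4.
\]
Then $\E V^n\le(en/R)^n$. Moreover, for real $u$ with $|u|\le e^{-2}R$,
\[
|\E e^{\ii uV}-e^{\Lambda(\ii u)}|\le3e^{-n},\qquad|\E e^{\ii uV}|\le4e^{-vu^2/4}.
\]
\end{lemma}

\begin{proof}
We have $|\Lambda(z)|\le n$ for $|z|\le R$. By Cauchy's estimate, the Taylor coefficients $c_k$ of $e^\Lambda$ satisfy $|c_k|\le e^nR^{-k}$. For $k\le n$ we have $c_k=\E V^k/k!$, which gives the moment bound. The polynomial $\sum_{k<n}c_k(\ii u)^k$ differs from $\E e^{\ii uV}$ by at most $c_n|u|^n\le e^{-n}$. It differs from $e^{\Lambda(\ii u)}$ by at most $\sum_{k\ge n}e^{n-2k}\le2e^{-n}$. Finally, $\operatorname{Re}\Lambda(\ii u)\le-vu^2/4$ and $vu^2/4\le n$.
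\end{proof}

\begin{proof}[Proof of part (iii) of Theorems \ref{thm:CLTG} and \ref{thm:CLTW}]
By \eqref{eq:common}, Lemma \ref{lem:trunc} applies to $\fX$ with $R=c\min\{\sqrt n,R_n\}$. So for every even $n$,
\[
(\E\fX^n)^{1/n}\le C\big(\sqrt n+n/R_n\big)\le C\big(\sqrt n+(n^\beta/\Delta)^\alpha\big).
\]
Apply the $n$-th moment bound with $n$ the largest even integer below $c\min\{x^2,(\Delta x^{1/\alpha})^{1/\beta}\}$, for small $c$. If there is no such positive $n$, the claim is trivial.
\end{proof}

\subsection{Resampling}

From now on $\beta=1$ and $N$ is large. Write $\varphi(u)=\E e^{\ii u\fX}$.

\begin{proposition}\label{prop:chf}
For $|u|\le c\Delta$ we have $|\varphi(u)|\le2\exp(-c\min\{u^2,\Delta\})$.
\end{proposition}

\begin{proof}
Let $0\le p\le1$, and let $\cX'$ be an independent copy of $\cX$. In the Wigner case, obtain $\cX^p$ from $\cX$ by replacing each $\xi_{ij}$ by $\xi'_{ij}$, independently with probability $p$. In the Gaussian case, put $\cX^p=(1-p)\cX+\sqrt{2p-p^2}\,\cX'$. In both cases the joint collection $(\cX,\cX^p)$ is again a family of the same type, with the same parameters. Put
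\[
V_p=\fX(\cX)-\fX(\cX^p).
\]

Write a square integrable function of $\cX$ as $f=\sum_{d\ge0}f_d$. Here we use the Hoeffding decomposition in the vectors $\xi_{ij}$ in the Wigner case, and the Wiener chaos decomposition in the Gaussian case. Then
\[
\E f(\cX)\overline{f(\cX^p)}=\sum_{d\ge0}(1-p)^d\,\E|f_d|^2 .
\]
For $f=\fX$ only the terms with $1\le d\le M$ occur. Taking $f=e^{\ii u\fX}$ and then $f=\fX$, we obtain
\begin{equation}\label{eq:noise}
|\varphi(u)|^2\le\E e^{\ii uV_p},\qquad2p\le\Var V_p\le2Mp .
\end{equation}

Theorems \ref{thm:G} and \ref{thm:W}, applied to $(\cX,\cX^p)$, give $|K_r(V_p)|\le C^rr!\,\Delta^{2-r}$ for $3\le r\le\Delta$, uniformly in $p\in[0,1]$. Moreover, $\E V_p^k$ is a polynomial in $p$ of degree at most $Mk$. In the Wigner case this holds because the expectation of a product of at most $Mk$ entries factors over the positions $\{i,j\}$, and each factor is affine in $p$. In the Gaussian case it follows from Wick's formula, since the covariances are affine in $p$. Thus $K_r(V_p)$ is a real polynomial in $p$ of degree at most $Mr$, and it vanishes at $p=0$.

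Markov's inequality states that $\max_{[0,1]}|Q'|\le2d^2\max_{[0,1]}|Q|$ for every real polynomial $Q$ of degree at most $d$. It yields
\begin{equation}\label{eq:gain}
|K_r(V_p)|\le p\,C^rr!\,\Delta^{2-r}\qquad(3\le r\le\Delta).
\end{equation}

Let $n$ be the largest even integer not exceeding $\Delta$. For $0<|u|\le c\Delta$, choose $R=e^2|u|$ and $p=\min\{1,n/(2MR^2)\}$. Then $R^2\Var V_p\le n$. For small $c$, \eqref{eq:gain} and \eqref{eq:noise} give
\[
\sum_{r=3}^n\frac{|K_r(V_p)|}{r!}R^r\le CpR^2\,\frac R\Delta\le\frac{R^2\Var V_p}4 .
\]
By Lemma \ref{lem:trunc} and \eqref{eq:noise}, $|\varphi(u)|^2\le4e^{-pu^2/2}$. Since $pu^2\ge c\min\{u^2,\Delta\}$, the proof is complete.
\end{proof}

\subsection{The Cram\'er correction and the Berry--Esseen bound}

Put $x_*=\Delta^{\alpha/(2\alpha-1)}$. This equals $N^{M/(2M-2)}$ in the Gaussian case and $N^{M/(4M-2)}$ in the Wigner case. We have $\sqrt\Delta\le x_*\le\Delta$ and $R_{x_*^2}\ge2^{1-\alpha}x_*$. Let $(T,U)$ be either of the pairs $(\sqrt\Delta,\Delta)$ and $(x_*,x_*)$. Then, for some constant $c_0>0$,
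\begin{align}
|K_r(\fX)|&\le C^rr!\,\Delta^{-1}T^{3-r}&&(3\le r\le T^2),\label{eq:A}\\
|\varphi(u)|&\le4\exp(-c_0\min\{u^2,T^2\})&&(|u|\le c_0U).\label{eq:B}
\end{align}
Here \eqref{eq:A} follows from \eqref{eq:common}. For the first pair, \eqref{eq:B} is Proposition \ref{prop:chf}. For the second pair, it follows from \eqref{eq:A} and Lemma \ref{lem:trunc} with $R=cT$.

\begin{proposition}\label{prop:cramer}
For either pair $(T,U)$ and for $0\le x\le cT$,
\[
\Pp(\fX\ge x)=e^{L(x)}\,\Pp(Z\ge x)\Big(1+O\Big(\frac{1+x}U\Big)\Big),\qquad|L(x)|\le C\frac{x^3}\Delta .
\]
\end{proposition}

\begin{proof}
We apply Cram\'er's change of measure to a truncation of $\fX$. Let $n$ be the largest even integer not exceeding $T^2$, and let $\Lambda$ be the cumulant series of $\fX$ truncated at order $n$. By \eqref{eq:A} we can fix a small constant $\eta\le c_0$ such that Lemma \ref{lem:trunc} applies with $R=\eta T$, and
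\begin{equation}\label{eq:Lambda}
|\Lambda'''(z)|\le C/\Delta,\qquad|\Lambda''(z)-1|\le1/10\qquad(|z|\le R).
\end{equation}
Put $b=e^{-2}R$ and $B=n/b$. The moment bound in Lemma \ref{lem:trunc} gives $\Pp(|\fX|>B)\le e^{-n}$. The entire function
\[
\cM(z)=\E\big[e^{z\fX}\mathbf 1_{\{|\fX|\le B\}}\big]
\]
therefore satisfies $|\cM(\ii u)-\varphi(u)|\le e^{-n}$ for real $u$. Also, $|\cM(z)|\le e^n$ for $|\operatorname{Re}z|\le b$.

\emph{Step 1: leaving the imaginary axis.} We use the two constants theorem on the half disc $\{|z-\ii u|\le b/4,\ \operatorname{Re}z\ge0\}$. If a function $f$, holomorphic near this half disc, is bounded by $\varepsilon$ on the diameter and by $H$ on the arc, then
\[
|f(\theta+\ii u)|\le\varepsilon^{1-\omega}H^{\omega},\qquad\omega=\tfrac4\pi\arctan(4\theta/b),\qquad0\le\theta<b/4 .
\]
For $|u|\le b/2$ take $f=\cM-e^\Lambda$, and use Lemma \ref{lem:trunc}. For $b/2\le|u|\le c_0U/2$ take $f=\cM$, and use \eqref{eq:B}. In both cases we may take $\varepsilon=Ce^{-cT^2}$ and $H=2e^{T^2}$. Hence there is $c_1>0$ such that, for $0\le\theta\le c_1T$,
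\begin{equation}\label{eq:strip}
\big|\cM(\theta+\ii u)-e^{\Lambda(\theta+\ii u)}\mathbf 1_{\{|u|\le b/2\}}\big|\le Ce^{-c_1T^2}\qquad(|u|\le c_0U/2).
\end{equation}

\emph{Step 2: the tilted law.} Let $0\le x\le cT$ with $c$ small. By \eqref{eq:Lambda} there is $\theta\in[0,2x]$ with $\Lambda'(\theta)=x$. Put $v=\Lambda''(\theta)$. Then
\[
\Lambda(\theta)\ge0,\qquad\theta=x+O(x^2/\Delta),\qquad v=1+O(x/\Delta).
\]
Let $\mu$ be the law of $\fX-x$ under the probability measure $\cM(\theta)^{-1}e^{\theta\fX}\mathbf 1_{\{|\fX|\le B\}}\,d\Pp$. Its characteristic function is $\widehat\mu(u)=e^{-\ii ux}\cM(\theta+\ii u)/\cM(\theta)$. For $|u|\le b/2$, \eqref{eq:Lambda} gives
\[
\big|\Lambda(\theta+\ii u)-\Lambda(\theta)-\ii ux+vu^2/2\big|\le\min\{C|u|^3/\Delta,\ u^2/10\}.
\]
Together with \eqref{eq:strip}, this yields
\[
|\widehat\mu(u)-e^{-vu^2/2}|\le C|u|^3\Delta^{-1}e^{-u^2/4}+Ce^{-cT^2}\qquad(|u|\le c_0U/2).
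\]
The left side is also at most $CT|u|$, because $\mu$ is supported in $[-CT,CT]$. We use this second bound for $|u|\le\Delta^{-2}$. Recall that $\sqrt\Delta\le T\le U\le\Delta$. Esseen's smoothing inequality now gives
\begin{equation}\label{eq:esseen}
d_K(\mu,\mathcal N(0,v))\le C\int_{|u|\le c_0U/2}\frac{|\widehat\mu(u)-e^{-vu^2/2}|}{|u|}\,du+\frac CU\le\frac CU .
\end{equation}

\emph{Step 3: undoing the tilt.} Let $\Psi(y)=e^{y^2/2}\Pp(Z\ge y)$. For $y\ge0$, $\Psi(y)$ is comparable to $(1+y)^{-1}$, and $|\Psi'(y)|\le C(1+y)^{-2}$. In particular, $\Psi(\theta\sqrt v)=\Psi(x)+O(1/\Delta)$. The function $e^{-\theta y}\mathbf 1_{\{y\ge0\}}$ has total variation at most $2$. By \eqref{eq:strip} and \eqref{eq:esseen},
\begin{align*}
\Pp(x\le\fX\le B)&=\cM(\theta)e^{-\theta x}\int_{[0,\infty)}e^{-\theta y}\,\mu(dy)\\
&=e^{\Lambda(\theta)-\theta x}\big(\Psi(\theta\sqrt v)+O(1/U)\big)
=e^{L(x)}\Pp(Z\ge x)\Big(1+O\Big(\frac{1+x}U\Big)\Big),
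\end{align*}
where
\[
L(x)=\Lambda(\theta)-\theta x+x^2/2=\tfrac12(\theta-x)^2+O(\theta^3/\Delta)=O(x^3/\Delta).
\]
Finally, $e^{L(x)}\Pp(Z\ge x)\ge ce^{-Cx^2}$. So for $x\le cT$ with $c$ small, the term $\Pp(\fX>B)\le e^{-n}$ is absorbed into the error.
\end{proof}

\begin{proof}[Proof of parts (i) and (ii) of Theorems \ref{thm:CLTG} and \ref{thm:CLTW}]
Part (i) states that
\begin{equation}\label{eq:final}
\Big|\log\frac{\Pp(\fX\ge x)}{\Pp(Z\ge x)}\Big|\le C\,\frac{1+x^3}\Delta\qquad(0\le x\le cx_*).
\end{equation}
For $x\le c\sqrt\Delta$, this is Proposition \ref{prop:cramer} with the first pair. For $c\sqrt\Delta\le x\le c'x_*$ with $c'$ small, the second pair bounds the left side by $Cx^3/\Delta+\log2$. This suffices, since $x^3/\Delta\ge c^3$ in that range.

For $0\le x\le\Delta^{1/3}$, \eqref{eq:final} gives
\[
|\Pp(\fX\ge x)-\Pp(Z\ge x)|\le C\,\Pp(Z\ge x)\,\frac{1+x^3}\Delta\le\frac C\Delta .
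\]
For larger $x$, both probabilities are at most $C\,\Pp(Z\ge\Delta^{1/3})\le C/\Delta$. Applying the same argument to $-P$ proves (ii) for large $N$. For bounded $N$, (ii) is trivial.
\end{proof}

\end{document}
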